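\documentclass[prd,a4paper,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\Gg}{\Gamma_{\gamma\gamma}}
\newcommand{\Zs}{\mathcal{Z}}

\begin{document}

\title{Axionlike particles with arbitrary diphoton branching ratio in $PbPb$ collisions at the LHC, HE -- LHC and FCC: An analytical study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sensitivity of ultraperipheral $PbPb$ collisions to an axionlike particle (ALP) is derived in closed form for any diphoton branching ratio $\BR$ and any detector response, at leading order in the width and resolution over the mass. Existing searches look for a peak whose strength vanishes with $\BR$. We show that the interference with Light -- by -- Light (LbL) scattering replaces $\BR$ by $(\BR^2+\BR_0^2)^{1/2}$, with $\BR_0\simeq(1-2)\times10^{-4}$, and that the significance of the new term does not depend on the size of the LbL background. For a width equal to the mass resolution, about nine resonant events give a $2\sigma$ effect however large this background is. At fixed width, the reach in the coupling then improves with the luminosity as $L^{-1/4}$ instead of $L^{-1/8}$, and we prove that no analysis of the resonance region can have a better exponent. For benchmarks with $\BR<10^{-4}$ at the LHC, HE -- LHC and FCC, the best peak search needs between 4 and about 300 times more luminosity to reach the same coupling.
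\end{abstract}

\maketitle

\section{Introduction}

Axionlike particles (ALPs) with masses in the GeV range are now the target of dedicated searches at $e^+e^-$ and hadron colliders. A pseudoscalar $a$ of mass $m_a$ couples to photons through
\begin{equation}
\mathcal{L}_{int}=-\frac14 g_a\,a\,F^{\mu\nu}\tilde F_{\mu\nu}\,,\qquad \Gg=\frac{g_a^2m_a^3}{64\pi}\,.
\label{eq:lag}
\end{equation}
Couplings to gluons, fermions or a dark sector make the total width $\Gamma$ larger than $\Gg$, and the branching ratio $\BR=\Gg/\Gamma$ can be very small \cite{bauer}. Ultraperipheral heavy ion collisions were proposed as a probe of $g_a$ in Ref.~\cite{knapen} (see also Ref.~\cite{royon}). In the equivalent photon approximation \cite{epa}, the distribution of the diphoton in invariant mass $W$, rapidity $y$ and $z=|\cos\theta|$, with $\theta$ the scattering angle, is
\begin{equation}
\frac{d\sigma}{dW\,dy\,dz}=\Phi(W,y)\,\epsilon(y,z)\,\frac{d\hat\sigma}{dz}\,,\qquad
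\Phi=\frac W2\int d^2{\bf r}_1d^2{\bf r}_2\,N(\omega_1,{\bf r}_1)N(\omega_2,{\bf r}_2)S^2_{abs}({\bf b})\,.
\label{eq:epa}
\end{equation}
Here $N$ is the photon spectrum of a nucleus, $S^2_{abs}$ is the absorptive factor, $\epsilon$ contains the acceptance and efficiency, and $\hat\sigma$ is the $\gamma\gamma\to\gamma\gamma$ cross section.

Coelho {\it et al.} \cite{coelho} simulated this process with {\sc superchic} \cite{superchic} for four ALP benchmarks at the LHC, HE -- LHC and FCC. They found that Light -- by -- Light (LbL) scattering is the main background left by the exclusivity cuts, and that a forward detector is well suited to small masses. Expected limits followed in Ref.~\cite{gmr}. The searches by ATLAS and CMS above 5 GeV \cite{atlas,cms} have since been joined by LHCb, which reaches $g_a=3.2\times10^{-4}$ GeV$^{-1}$ at 3 GeV \cite{lhcb}. Below 5 GeV, Belle II has reached the level of $10^{-4}$ GeV$^{-1}$ \cite{belle}, and merged photons at the LHC give a further bound \cite{merged}. The analyses of Refs.~\cite{knapen,coelho,gmr,atlas,cms,lhcb,belle} look for a positive peak. Its rate is proportional to $g_a^2\BR$, so their reach in $g_a$ deteriorates as $\BR^{-1/2}$ when other decay channels are open.

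The ALP and LbL amplitudes also interfere. For meson resonances in heavy ion collisions this effect was argued to be unimportant in Ref.~\cite{natale}, and it was later included in numerical studies \cite{x6900,jucha}. The closest work to ours is Ref.~\cite{x6900}, where the $X(6900)$ is added to LbL scattering at the amplitude level and fitted to ATLAS data. Peak -- dip line shapes are well known in $gg\to H\to\gamma\gamma$ \cite{dixonsiu,martin}, where Dixon and Li used them to separate the couplings from the width \cite{dixonli}. A Fourier description of such line shapes was given in Ref.~\cite{f2f}. To our knowledge, the sensitivity to ALPs that follows from the interference has not been derived.

We have two aims. The first is to replace the benchmark significances of Ref.~\cite{coelho} by a formula for the best attainable significance, valid for any $\BR$. The second is to show that this significance stays finite where the peak becomes invisible, and that it is then within a constant factor of a bound obeyed by every analysis. In Section~\ref{sec:res} we derive these results and evaluate them for forward and central detectors. The numerical values are obtained from the formulas below and from published cross sections, without any new simulation. Section~\ref{sec:conc} collects our conclusions.

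\section{Results}
\label{sec:res}

We assume Eq.~(\ref{eq:epa}) with unpolarized photons, as in Ref.~\cite{coelho}, and a real coupling $g_a$. We work at leading order in the ratios of the width and of the mass resolution to $m_a$. Nothing is assumed about $\Phi$ and the Standard Model (SM) amplitudes except that they vary slowly across the resonance.

In terms of helicity amplitudes, the elementary cross section for $0\le z\le1$ is
\begin{equation}
\frac{d\hat\sigma}{dz}=\frac{\Sigma}{128\pi W^2}\,,\qquad
\Sigma=|F_P|^2+|F_S|^2+2|F_{+-+-}|^2+2|F_{+--+}|^2+8|F_{+++-}|^2\,,
\label{eq:sigma}
\end{equation}
where $F_{P}=F_{++++}-F_{++--}$ and $F_{S}=F_{++++}+F_{++--}$. The $s$ -- channel ALP exchange gives
\begin{equation}
F^a_{++++}=-F^a_{++--}=-\frac{g_a^2}{4}\,\frac{W^4}{W^2-m_a^2+im_a\Gamma}\,,
\end{equation}
with the same residues as in Ref.~\cite{x6900}. It therefore enters only $F_P$. With $x=W-m_a$,
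\begin{equation}
F_P^a=-\frac{16\pi\Gg}{x+i\Gamma/2}\,,
\end{equation}
up to terms without a pole, which include the crossed exchanges. From now on $F_P$ and $\Sigma$ denote the SM values at $W=m_a$, and we define $\beta(z)=-F_P/16\pi$. The ALP changes $\Sigma$ by
\begin{equation}
|F_P+F_P^a|^2-|F_P|^2=256\pi^2\,\Gg\,\frac{\Gg-\Gamma\,{\rm Im}\beta+2x\,{\rm Re}\beta}{x^2+\Gamma^2/4}=512\pi^3\,\Gg\,\Lambda(x,z)\,,
\end{equation}
where
\begin{equation}
\Lambda=(\BR-{\rm Im}\beta)\,\ell(x)+{\rm Re}\beta\;\tilde\ell(x)\,,\qquad
\ell=\frac1\pi\frac{\Gamma/2}{x^2+\Gamma^2/4}\,,\qquad \tilde\ell=\frac1\pi\frac{x}{x^2+\Gamma^2/4}\,.
\label{eq:shape}
\end{equation}
The term $\BR\ell$ is the usual peak. The term in $\tilde\ell$ is odd and cancels in a symmetric mass window, but its coefficient does not contain $\BR$.

By Eq.~(\ref{eq:epa}), the distribution near the resonance is $q_0+q_a\Lambda$, with
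\begin{equation}
q_0=\Phi\,\epsilon\,\frac{\Sigma}{128\pi m_a^2}\,,\qquad q_a=\Phi\,\epsilon\,\frac{4\pi^2\Gg}{m_a^2}\,,\qquad
\frac{q_a}{q_0}=\frac{512\pi^3\Gg}{\Sigma}\,.
\label{eq:ratio}
\end{equation}
The integral $\sigma_a=\int q_a\,dy\,dz$ is the fiducial ALP cross section for $\BR=1$, which is the quantity tabulated in Refs.~\cite{coelho,gmr}. We write $\langle\dots\rangle$ for averages with weight $q_a/\sigma_a$. The nuclear model, the collision energy and the rapidity all cancel in $q_a/q_0$.

Let the measured mass be smeared by a normalized function $R(x)$, which may depend on $y$ and $z$ and need not be Gaussian. For an integrated luminosity $L$, the expected density of events is $\nu_0=Lq_0$ without the ALP, and the ALP adds $\delta\nu=Lq_a\,R*\Lambda$. Give each event a weight $w(x,y,z)$ and sum the weights. The ALP shifts the mean of this sum by $\int w\,\delta\nu$, and its Poisson variance without the ALP is $\int w^2\nu_0$. We call the ratio of the shift to the standard deviation the significance. If $w$ is the indicator function of a set of cuts, it is the familiar $S/\sqrt B$. By the Cauchy -- Schwarz inequality, its largest value is
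\begin{equation}
\Zs^2=\int dx\,dy\,dz\,\frac{(\delta\nu)^2}{\nu_0}=L\int dy\,dz\,\frac{q_a^2}{q_0}\int dx\,(R*\Lambda)^2\,,
\label{eq:opt}
\end{equation}
and it is attained by $w=\delta\nu/\nu_0$. This is the standard optimal observable construction \cite{atwood}. For large event numbers, $\Zs$ is a Gaussian significance.

The integral over $x$ can be done for any $R$. The Fourier transforms of $\ell$ and $\tilde\ell$ are $e^{-\Gamma|k|/2}$ and $-i\,{\rm sgn}(k)\,e^{-\Gamma|k|/2}$. The transform of $\Lambda$ thus has modulus $|\BR+i\beta|\,e^{-\Gamma|k|/2}$ for both signs of $k$, and Parseval's identity gives
\begin{equation}
\int dx\,(R*\Lambda)^2=\frac{|\BR+i\beta|^2}{\Delta}\,,\qquad
\frac1\Delta\equiv\int\frac{dk}{2\pi}\,|\hat R(k)|^2e^{-\Gamma|k|}\,.
\label{eq:parseval}
\end{equation}
Smearing therefore degrades the odd term by exactly the same factor as the peak. Since $|\hat R|\le1$, one has $\Delta\ge\pi\Gamma$. For a Gaussian resolution $\delta_W$,
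\begin{equation}
\Delta=\frac{2\sqrt\pi\,\delta_W\,e^{-\Gamma^2/4\delta_W^2}}{{\rm erfc}(\Gamma/2\delta_W)}\,.
\end{equation}
Combining Eqs.~(\ref{eq:ratio}) -- (\ref{eq:parseval}), and using $|\BR+i\beta|\ge|{\rm Re}\beta|$, we obtain our main result,
\begin{equation}
\Zs^2=512\pi^3\,\Gg L\sigma_a\left\langle\frac{|\BR+i\beta|^2}{\Sigma\,\Delta}\right\rangle
\;\ge\;2\pi\,\Gg L\sigma_a\left\langle\frac{({\rm Re}F_P)^2}{\Sigma\,\Delta}\right\rangle .
\label{eq:main}
\end{equation}
The lower bound involves the other decay modes only through the width in $\Delta$. It is also unchanged if all SM amplitudes are multiplied by a common real factor, because the interference grows at the same rate as the fluctuations of the background. Equation~(\ref{eq:main}) holds for the exact SM amplitudes, including fermion masses and higher orders.

For massless fermion loops $F_P$ is real, as shown below. If in addition $\Delta$ is the same for all events, Eq.~(\ref{eq:main}) becomes
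\begin{equation}
\Zs^2=\frac{N_a^2}{N_b}+2\rho\kappa\,N_a=\frac{(L\sigma_a)^2}{N_b}\left(\BR^2+\BR_0^2\right),
\label{eq:two}
\end{equation}
where
\begin{equation}
N_a=\BR L\sigma_a\,,\quad N_b=\frac{L\sigma_a\Delta}{\langle q_a/q_0\rangle}\,,\quad
\rho=\left\langle\frac{F_P^2}{\Sigma}\right\rangle,\quad \kappa=\frac{\pi\Gamma}{\Delta}\le1\,,\quad
\BR_0^2=\frac{\langle\beta^2/\Sigma\rangle}{\langle1/\Sigma\rangle}\,.
\end{equation}
Here $N_a$ is the number of resonant $a\to\gamma\gamma$ events and $N_b$ is the effective number of LbL events under the peak. The functions $R*\ell$ and $R*\tilde\ell$ are orthogonal, since the product of their transforms in Parseval's identity is odd in $k$. The optimal peak search, with $w\propto(q_a/q_0)\,R*\ell$, is consequently blind to the odd term and obtains exactly $N_a^2/N_b$. The second term of Eq.~(\ref{eq:two}) is the gain over that search.

Solving Eq.~(\ref{eq:two}), the number of resonant events needed for a given $\Zs$ is
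\begin{equation}
N_a=\frac{\Zs\sqrt{N_b}}{G}<\frac{\Zs^2}{2\rho\kappa}\,,\qquad G=\xi+\sqrt{1+\xi^2}\,,\qquad \xi=\frac{\rho\kappa\sqrt{N_b}}{\Zs}\,.
\label{eq:gain}
\end{equation}
The peak search corresponds to $G=1$. At fixed $\Gamma$ one has $N_a\propto Lg_a^4$ and $N_b\propto L$. The peak search thus reaches $g_a\propto L^{-1/8}$, whereas Eq.~(\ref{eq:gain}) gives $g_a\propto L^{-1/4}$ at large $L$. To reach the same coupling, the peak search needs $G^2$ times more luminosity.

Let us now prove that the exponent $1/4$ cannot be improved. Consider any measurement on the diphoton events of the resonance region, including polarizations, ion momenta or forward neutrons, and divide its outcomes into bins $j$. The expected counts without and with the ALP are
\begin{equation}
\mu_{0j}=\|A_j\|^2\,,\qquad \mu_{1j}=\|A_j+A^a_j\|^2\,,\qquad \sum_j\|A^a_j\|^2\le N_a\,.
\end{equation}
The norm sums over everything that is not observed. Incoherent backgrounds are components of $A_j$ for which $A^a_j$ vanishes. The triangle inequality gives $(\sqrt{\mu_{1j}}-\sqrt{\mu_{0j}})^2\le\|A_j^a\|^2$. The overlap (Bhattacharyya coefficient) of the two Poisson distributions of the data is then
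\begin{equation}
\sum_{\rm data}\sqrt{P_0P_1}=\exp\Big[-\frac12\sum_j\left(\sqrt{\mu_{1j}}-\sqrt{\mu_{0j}}\right)^2\Big]\ge e^{-N_a/2}\,.
\end{equation}
Take any test with error probabilities $p$ and $q$, and apply the Cauchy -- Schwarz inequality separately to the data it accepts and to the data it rejects. This gives
\begin{equation}
\sqrt{p(1-q)}+\sqrt{q(1-p)}\ge e^{-N_a/2}\,.
\label{eq:converse}
\end{equation}
A median $2\sigma$ sensitivity, $p=0.023$ and $q=1/2$, therefore requires $N_a\ge0.43$, with no Gaussian approximation. Since $N_a\propto Lg_a^4$, no analysis has a reach that falls faster than $L^{-1/4}$.

To evaluate $\rho$ and $\BR_0$ we use the one loop amplitudes for massless fermions \cite{gounaris,bern}. Let $C=\sum_fN_cQ_f^4$, $z=\tanh v$ and $\tau=(1-z)/2$, so that $2v$ is the rapidity difference of the photons. In units of $8\alpha^2C$,
\begin{align}
&F_{++--}=F_{+++-}=1\,,\qquad F_{++++}=1-h\,,\qquad F_{+-+-}=-f(\tau)\,,\qquad F_{+--+}=-f(1-\tau)\,,\nonumber\\
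&h=2-2vz+(1+z^2)\Big(v^2+\frac{\pi^2}{4}\Big)\,,\qquad
f(\tau)=1+\frac{1+\tau}{1-\tau}(\ln\tau+i\pi)+\frac{1+\tau^2}{2(1-\tau)^2}\ln\tau\,(\ln\tau+2i\pi)\,.
\end{align}
The relative sign of $F_{++++}$ and $F_{++--}$ matters, and can be checked at low energy. In the same convention a heavy lepton of mass $M$ gives $F_{++++}=11\alpha^2s^2/45M^4$ and $F_{++--}=-\alpha^2(s^2+t^2+u^2)/15M^4$. In the forward direction, the combinations $F_{++++}+F_{+-+-}\mp F_{++--}$ are then in the Euler -- Heisenberg ratio $7:4$. The minus sign thus selects perpendicular linear polarizations, to which $F\tilde F$ couples, as assumed in $F_P$. We find
\begin{equation}
\beta=\frac{\alpha^2C}{2\pi}\,h\,,\qquad \frac{q_a}{q_0}=\frac{\pi^2g_a^2m_a^3}{8\alpha^4C^2H}\,,\qquad \rho=\Big\langle\frac{h^2}{H}\Big\rangle\,,
\label{eq:explicit}
\end{equation}
with $H=h^2+(h-2)^2+2|f(\tau)|^2+2|f(1-\tau)|^2+8$. These functions are given in Table~\ref{tab:ang}. Since $\beta>0$, the interference produces a deficit below $m_a$ and an excess above it. For a scalar, $F_S$ replaces $F_P$ and $\beta$ is proportional to $h-2$.

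\begin{table}[t]
\begin{tabular}{cccccccccc}
\hline\hline
$v$ & 0 & 0.25 & 0.5 & 0.75 & 1 & 1.25 & 1.5 & 1.75 & 2\\
\hline
$h$ & 4.47 & 4.56 & 4.84 & 5.30 & 5.96 & 6.81 & 7.87 & 9.14 & 10.62\\
$H$ & 42.7 & 46.0 & 56.7 & 76.2 & 107 & 154 & 221 & 315 & 443\\
$h^2/H$ & 0.468 & 0.452 & 0.413 & 0.369 & 0.330 & 0.301 & 0.280 & 0.265 & 0.255\\
\hline\hline
\end{tabular}
\caption{Angular functions of the LbL process for massless fermion loops.}
\label{tab:ang}
\end{table}

If both photons lie in a rapidity interval of length $D$, the averages have weight $(D-2v)\,dv/\cosh^2v$. This is exact when $\Phi$ is linear in $y$ over the interval. Quadrature of Table~\ref{tab:ang} gives the following values for the two detectors of Ref.~\cite{coelho}:
\begin{itemize}
\item Forward detector, $2.0<\eta<4.5$, with $C=8/3$ ($e,\mu,u,d,s$): $\langle H\rangle=54$, $\langle1/H\rangle=0.0196$, $\rho=0.43$ and $\BR_0=1.1\times10^{-4}$.
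\item Central detector, $|\eta|<2.5$, with $C=116/27$ (adding $\tau,c,b$): $\langle H\rangle=71$, $\langle1/H\rangle=0.0173$, $\rho=0.41$ and $\BR_0=1.8\times10^{-4}$.
\end{itemize}

These expressions can be tested against the published simulations, because Eq.~(\ref{eq:explicit}) predicts the LbL spectrum from $\sigma_a$ with no free parameter. Reference~\cite{gmr} gives $\sigma_a=1282,\,974,\,784$ and $580$ nb in the forward acceptance for $m_a=2,\,3,\,4$ and 5 GeV and $g_a=10^{-3}$ GeV$^{-1}$. We obtain $d\sigma_{LbL}/dW=141,\,31.8,\,10.8$ and $4.1$ nb/GeV, which falls roughly as $W^{-3.7}$. In windows of $\pm0.5$ GeV this corresponds to $170,\,34.5,\,11.3$ and $4.2$ nb, against the {\sc superchic} values $166,\,33.0,\,11.3$ and $5.9$ nb. The first three agree within 5\%. The last lies well above the $\tau$ and charm thresholds, which $C=8/3$ omits. For the central detector at the FCC we obtain 35 nb for $13<W<17$ GeV, against 27.8 nb in Ref.~\cite{coelho}. A 30\% change in $N_b$ or $\rho$ moves the reach in $g_a$ by less than 10\%.

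In Table~\ref{tab:reach} we present the couplings for which $\Zs=2$. As in Ref.~\cite{coelho}, we take $L=10$ nb$^{-1}$ at the LHC and HE -- LHC, $L=110$ nb$^{-1}$ at the FCC, and full efficiency inside the cuts. We assume $\delta_W=0.02\,m_a$, which corresponds to the design resolution of the LHCb calorimeter \cite{lhcbdet} for photons of about 15 GeV.

The column $g_1$ refers to $\BR=1$, where the interference is negligible. At 3 GeV and LHC energy it is a factor 1.9 below the value implied by the mass window of Ref.~\cite{coelho}, and a factor 1.5 below that implied by the window of Ref.~\cite{gmr}. This gain comes only from using the mass resolution and the angle.

The remaining columns refer to $\Gamma=\delta_W$, for which $\Delta=5.76\,\delta_W$ and $\kappa=0.546$. The coupling follows from
\begin{equation}
g_a^4=\frac{64\pi\,\Gamma N_a}{m_a^3\,L\,(\sigma_a/g_a^2)}\,,
\end{equation}
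with $N_a=2\sqrt{N_b}$ for the optimal peak search ($g_{\rm peak}$) and $N_a$ from Eq.~(\ref{eq:gain}) for the full line shape ($g_*$). At fixed $g_a$, Eq.~(\ref{eq:two}) increases when $\Gamma$ decreases. Hence $g_*$ is a reach for every ALP with $\Gamma\le0.02\,m_a$, whatever its decay modes.

\begin{table}[t]
\begin{tabular}{llcccccccc}
\hline\hline
Collider & Detector & $m_a$ (GeV) & $\sigma_a$ (nb) & $g_1/10^{-5}$ & $N_b$ & $g_{\rm peak}/10^{-3}$ & $g_*/10^{-3}$ & $\BR_*/10^{-5}$ & $G^2$\\
\hline
LHC & forward & 3 & 974 & 4.1 & 104 & 5.5 & 4.3 & 4.1 & 7.6\\
 & forward & 4 & 784 & 3.7 & 47 & 4.6 & 3.8 & 5.8 & 4.4\\
\hline
HE -- LHC & forward & 3 & 1905 & 3.4 & 203 & 5.1 & 3.7 & 3.0 & 13\\
 & forward & 5 & 52.1 & 2.9 & 50 & 3.6 & 3.0 & 5.6 & 4.5\\
\hline
FCC & forward & 3 & 4377 & 1.5 & 5130 & 3.4 & 1.7 & 0.63 & 290\\
 & forward & 5 & 139 & 1.3 & 1470 & 2.4 & 1.4 & 1.2 & 83\\
 & central & 15 & 33.7 & 0.74 & 1290 & 1.06 & 0.63 & 2.2 & 66\\
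 & central & 40 & 93.0 & 0.52 & 107 & 0.54 & 0.42 & 7.1 & 7.2\\
\hline\hline
\end{tabular}
\caption{Couplings, in GeV$^{-1}$, for which $\Zs=2$ at $\sqrt{s}=5.5$, 10.6 and 39 TeV. The inputs $\sigma_a$ are from the tables of Ref.~\cite{coelho} (Ref.~\cite{gmr} for 4 GeV). They refer to $g_a=10^{-3}$ (3 and 4 GeV), $2\times10^{-4}$ (5 GeV), $6\times10^{-5}$ (15 GeV) and $1.3\times10^{-4}$ (40 GeV). The last five columns are for $\Gamma=0.02\,m_a$, and $\BR_*$ is the branching ratio at $g_a=g_*$. The rows with $N_b\approx50$ are at the edge of the Gaussian regime.}
\label{tab:reach}
\end{table}

In every row fewer than nine resonant events are needed, although $N_b$ varies by two orders of magnitude. At 3 GeV and FCC energy the number is 8.5. The optimal peak search needs 143, and counting in the window of Ref.~\cite{coelho} needs 410. Over the table, the detectable rate is lowered by factors from 2 to 17 with respect to the optimal peak search, and the coupling by factors from 1.2 to 2.0. By Eq.~(\ref{eq:converse}), no other analysis of the same events can lower $g_*$ by more than $(9/0.43)^{1/4}<2.2$. For comparison with present data, at $\BR=4\times10^{-5}$ the rescaled Belle II and LHCb peak limits are at best $1.6\times10^{-2}$ and $5\times10^{-2}$ GeV$^{-1}$. The LHC projection at this branching ratio is $4.3\times10^{-3}$ GeV$^{-1}$.

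Some remarks on the assumptions are in order.
\begin{itemize}
\item {\it Background shape.} Suppose the fit is restricted to $|x|<X$, with $\Delta\ll X\ll m_a$, and the normalization and slope of the background are left free. The tails of $R*\tilde\ell\simeq1/\pi x$ remove $2/\pi^2X$ from its squared norm $1/\Delta$. The projection on the slope removes $(2X/\pi)^2/(2X^3/3)=6/\pi^2X$. The interference term of $\Zs^2$ is thus reduced by a fraction $8\Delta/\pi^2X$. For $X=m_a/3$ we estimate a loss of 28\%, which raises $g_*$ by less than 10\%.

\item {\it Reducible backgrounds and efficiency.} If LbL events are a fraction $P$ of the background, $\Zs^2$ is multiplied by $P$. An efficiency multiplies $L$. Both enter $g_*$ through about the fourth root. The 2018 LHCb selection \cite{lhcb} keeps roughly 10\% of the cross section used here and has a coarser resolution. With that efficiency the LHC rows would retain only a small part of the gain. That data set, with 0.2 expected LbL events, is too small for the method.

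\item {\it Phase of the coupling.} Loops of light charged decay products can give $g_a$ a phase $\varphi$. This replaces $\beta$ by $\beta e^{-2i\varphi}$ in the equality of Eq.~(\ref{eq:main}). A cancellation is then possible for $\BR\approx|\beta|$, but the limit $\BR\ll|\beta|$ and the $L^{-1/4}$ law are unchanged.

\item {\it Charmonium.} The 3 GeV benchmark is kept for comparison with Ref.~\cite{coelho}, with the same background model. A real search at this mass must also describe the $\eta_c$ \cite{klusek} and $J/\psi$ decays. The $\eta_c$ in fact offers a test of Eq.~(\ref{eq:shape}). Its branching ratio is about $1.6\times10^{-4}$ \cite{pdg}, so the odd term should have about two thirds of the strength of the peak.
\end{itemize}

\section{Summary}
\label{sec:conc}

We have derived the optimal significance of an ALP in the diphoton spectrum of ultraperipheral $PbPb$ collisions, Eq.~(\ref{eq:main}), for any branching ratio and detector response. The LbL process, treated as a pure background in the searches and projections discussed above, supplies an interference signal whose significance does not depend on the size of that background. For $\BR\lesssim10^{-4}$ this improves on the best possible peak search. At fixed width it changes the luminosity scaling of the reach from $L^{-1/8}$ to $L^{-1/4}$, which we have shown to be the best possible exponent.

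These results are projections, and they do not strengthen the existing limits for $\BR=1$. In a specific model, a search for the dominant decay mode can be more sensitive. The same is true of off -- shell searches \cite{offshell}, which are also independent of the width but require Eq.~(\ref{eq:lag}) to hold at energies far above $m_a$. The method presented here uses the coupling only at $W\simeq m_a$ and does not require the other decay products to be identified. It can be implemented by adding one odd template to the fit of the diphoton mass spectrum.

\end{document}
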